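\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{esint}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotics for the insulated conductivity problem]{The singular part of the gradient for the insulated conductivity problem with general convex inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

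\begin{abstract}
We consider the electric field between two insulators at distance $\ve$ in $\bR^n$, $n\ge3$. An upper bound for the field is known, and it has been shown to be attained for certain symmetric configurations. We replace this bound by a pointwise asymptotic formula. For relatively strictly convex inclusions of class $C^{2,1}$, the gradient is a linear combination of exactly $n-1$ singular functions plus a remainder that is bounded uniformly in $\ve$. For $C^{2,\gamma}$ inclusions the remainder is of lower order by a positive power. Each singular function is an explicit integral of an eigenfunction on $\bS^{n-2}$. The coefficients do not depend on $\ve$ and are linearly independent functionals of the boundary data. Consequently the known upper bound is attained in every dimension, for every pair of such inclusions, and for all boundary data outside a subspace whose codimension we determine.
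\end{abstract}
\maketitle

\section{Introduction and main theorems}

In this paper we determine the singular part of the electric field between two adjacent insulators. Let $D\subset\bR^n$ be a bounded domain with $C^2$ boundary. It contains two inclusions $D_1$ and $D_2$ of class $C^{2,\gamma}$, $0<\gamma\le1$, which are a small distance $\ve$ apart and stay away from $\partial D$. Given $\varphi\in C^2(\partial D)$, the potential $u$ solves
\begin{equation}\label{global}
\left\{
\begin{aligned}
\Delta u&=0&&\text{in }\widetilde\Omega^\ve:=D\setminus\overline{D_1\cup D_2},\\
\partial_\nu u&=0&&\text{on }\partial D_1\cup\partial D_2,\\
u&=\varphi&&\text{on }\partial D.
\end{aligned}
\right.
\end{equation}
The question is how $\nabla u$ behaves in the gap as $\ve\to0$.

For $n=2$ the blow-up rate is $\ve^{-1/2}$, see \cite{AKL,AKLLL}. Bao, Li and Yin \cite{BLY} proved the upper bound $\ve^{-1/2}$ in all dimensions. Yun \cite{Yun} found the exact rate on the shortest segment between two balls in $\bR^3$. Li and Yang \cite{LY} lowered the general bound by a power of $\ve$ for $n\ge3$, and Weinkove \cite{W} gave an explicit power for balls when $n\ge4$. Dong, Li and Yang found the optimal rate for balls in \cite{DLY}. In \cite{DLY2} they identified the critical exponent $\alpha_1$ for general inclusions, defined below, and proved the upper bound with any smaller exponent. Li and Zhao \cite{LZ} reached the endpoint:
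\begin{equation}\label{LZbound}
|\nabla u(x)|\le C\|u\|_{L^\infty}(\ve+|x'|^2)^{\frac{\alpha_1-1}{2}}.
\end{equation}
They also proved $\|\nabla u\|_{L^\infty}\ge C^{-1}\ve^{(\alpha_1-1)/2}$ under three assumptions: the inclusions are smooth and symmetric in each of $x_1,\dots,x_{n-1}$, a first eigenfunction of \eqref{eig} below is odd in some $x_j$, and $\varphi=x_j$. The assumption on the eigenfunction had been verified in \cite{DLY2} for $n=3$, and for nearly umbilical gaps when $n\ge4$. Approaches based on the maximum principle appear in the recent preprints \cite{Chen,Ma}.

For perfect conductors, asymptotic formulas for $\nabla u$ with bounded remainder are available, see \cite{KLY,LLY}. The survey of Dong and Yang \cite[Section 3.1]{DY} points out that a formula of this kind is missing for insulators. We prove one here, and we use it to remove all three assumptions from the lower bound.

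We write $x=(x',x_n)$ and $d=n-1\ge2$. Balls $B_r$ lie in $\bR^d$, and $\bS=\bS^{n-2}$ is the unit sphere of $\bR^d$. Near the origin, $\partial D_1$ and $\partial D_2$ are the graphs
\[
\Gamma_+=\{x_n=\ve+f(x')\},\qquad \Gamma_-=\{x_n=g(x')\},\qquad |x'|<2R_0,
\]
where $R_0<1$, $f,g\in C^{2,\gamma}(\overline{B_{2R_0}})$ and, for some $\kappa>0$,
\begin{equation}\label{fg}
f(0')=g(0')=0,\quad\nabla f(0')=\nabla g(0')=0,\quad f(x')-g(x')\ge\kappa|x'|^2 .
\end{equation}
After a rotation, $M:=\frac12\nabla^2(f-g)(0')$ is diagonal, and
\begin{equation}\label{Q}
f-g=Q+E,\qquad Q(x')=\sum_{i=1}^da_ix_i^2,\qquad a_1\ge\dots\ge a_d>0,
\end{equation}
with $|E|+|x'||\nabla E|\le C|x'|^{2+\gamma}$. For $\ve\ge0$ we set
\[
\Omega_r^\ve=\{x:\ |x'|<r,\ g(x')<x_n<\ve+f(x')\}.
\]
Let $a$ be the restriction of $Q$ to $\bS$. As in \cite{DLY2}, consider the eigenvalue problem
\begin{equation}\label{eig}
-\dv_{\bS}(a\nabla_{\bS}Y)=\lambda aY\quad\text{on }\bS,\qquad\int_{\bS}aY^2\,d\xi=1,
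\end{equation}
and let $\alpha(\lambda)\ge0$ be defined by $\alpha(\alpha+d)=\lambda$. The function $|x'|^{\alpha(\lambda)}Y(x'/|x'|)$ has an unbounded gradient near the origin exactly when $0<\lambda<n$. Our first result describes this part of the spectrum.

\begin{theorem}\label{thm_spec}
For every $n\ge3$ and every $M$, problem \eqref{eig} has exactly $n-1$ eigenvalues in $(0,n]$, counted with multiplicity, and they are all less than $n$. They can be labelled $\lambda_1,\dots,\lambda_d$ so that $\lambda_j$ has an eigenfunction $Y_j$ which is odd in $\xi_j$, even in the other variables, and positive for $\xi_j>0$. Moreover $\lambda_1\le\lambda_j$, with equality if and only if $a_j=a_1$.
\end{theorem}

Thus $\lambda_1$ is the first nonzero eigenvalue, and the oddness assumption of \cite{DLY2,LZ} always holds. For $1\le j\le d$ put
\[
\alpha_j=\alpha(\lambda_j)\in(0,1),\qquad h_j(x')=|x'|^{\alpha_j}Y_j(x'/|x'|).
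\]
We define the \emph{singular functions} by
\begin{equation}\label{Phi}
\Phi_j(y)=\kappa_j\int_{\bR^d}\frac{h_j(z)\,dz}{\big(1+Q(y-z)\big)^{d+\alpha_j}},\qquad
\Phi_j^\ve(x')=\ve^{\alpha_j/2}\,\Phi_j\Big(\frac{x'}{\sqrt\ve}\Big),
\end{equation}
where $\kappa_j^{-1}=\int_{\bR^d}(1+Q)^{-d-\alpha_j}$. We will see that $\Phi^\ve_j$ is an exact solution of $\dv((\ve+Q)\nabla\Phi)=0$, and that $|\nabla\Phi_j^\ve|$ is comparable to $(\ve+|x'|^2)^{(\alpha_j-1)/2}$ at every point. Functions of $x'$ are also regarded as functions of $x$. Let
\[
J=\{1\le j\le d:\ \alpha_j<\alpha_1+\gamma\}.
\]
We first treat the local problem
\begin{equation}\label{local}
\Delta u=0\quad\text{in }\Omega^\ve_{2R_0},\qquad\partial_\nu u=0\quad\text{on }\Gamma_+\cup\Gamma_- .
\end{equation}

\begin{theorem}\label{thm_local}
Let $n\ge3$, let $f,g\in C^{2,\gamma}$ satisfy \eqref{fg} and \eqref{Q}, and let
\begin{equation}\label{beta}
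\alpha_1<\beta\le1,\qquad\beta<\alpha_1+\gamma .
\end{equation}
If $0<\ve<\ve_0$ and $u\in H^1(\Omega^\ve_{2R_0})$ is a bounded solution of \eqref{local}, then there are numbers $c_j$ with $|c_j|\le C\|u\|_{L^\infty(\Omega^\ve_{2R_0})}$ such that
\begin{equation}\label{main_local}
\Big|\nabla u(x)-\sum_{j\in J}c_j\nabla\Phi_j^\ve(x')\Big|\le C\|u\|_{L^\infty(\Omega^\ve_{2R_0})}(\ve+|x'|^2)^{\frac{\beta-1}2}\quad\text{in }\Omega^\ve_{R_0}.
\end{equation}
Here $\ve_0$ and $C$ depend only on $n,\gamma,\beta,R_0,\kappa,M$ and the $C^{2,\gamma}$ norms of $f$ and $g$.
\end{theorem}

\begin{remark}
Estimate \eqref{main_local} implies \eqref{LZbound}, with a constant that may depend on $M$, and its proof does not use \eqref{LZbound}. If $\gamma>1-\alpha_1$, and in particular for $C^{2,1}$ boundaries, then $J=\{1,\dots,n-1\}$ and we may take $\beta=1$. The remainder is then bounded.
\end{remark}

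For problem \eqref{global} the coefficients can be taken independent of $\ve$. We fix $D$, $D_2$ and $D_1^0$, with $\overline{D_1^0\cup D_2}\subset D$ and $\overline{D_1^0}\cap\overline{D_2}=\{0\}$, and let $D_1=D_1^0+\ve e_n$. We assume that $\widetilde\Omega^0=D\setminus\overline{D^0_1\cup D_2}$ is connected and contains $\Omega^0_{2R_0}$. No symmetry is assumed, and no convexity other than \eqref{fg}.

\begin{theorem}\label{thm_global}
Let $n\ge3$. There are bounded linear functionals $\cC_j$, $j\in J$, on $C^2(\partial D)$, independent of $\ve$, with the following properties.

{\rm(i)} For $\beta$ as in \eqref{beta} and $0<\ve<\ve_0$, the solution of \eqref{global} satisfies
\begin{equation}\label{main_global}
\Big|\nabla u(x)-\sum_{j\in J}\cC_j[\varphi]\nabla\Phi_j^\ve(x')\Big|\le C\|\varphi\|_{C^2(\partial D)}(\ve+|x'|^2)^{\frac{\beta-1}2}\quad\text{in }\Omega^\ve_{R_0},
\end{equation}
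where $\ve_0$ and $C$ depend only on $\beta$, $\gamma$, $R_0$, $D$, $D_1^0$ and $D_2$.

{\rm(ii)} The functionals $\cC_j$, $j\in J$, are linearly independent.
\end{theorem}

The optimality of \eqref{LZbound} follows, with an exact constant.

\begin{corollary}\label{cor_sharp}
Let $m$ be the multiplicity of the largest eigenvalue $a_1$ of $M$. For every $\varphi\in C^2(\partial D)$,
\begin{equation}\label{limit}
\lim_{\ve\to0}\ve^{\frac{1-\alpha_1}2}\|\nabla u\|_{L^\infty(\widetilde\Omega^\ve)}=\Big(\sum_{j=1}^m\cC_j[\varphi]^2\Big)^{1/2}\|\nabla\Phi_1\|_{L^\infty(\bR^d)} .
\end{equation}
The limit vanishes exactly on a closed subspace of codimension $m$. For $\varphi$ outside this subspace there are $r_0>0$ and $C$, independent of $\ve$, such that for small $\ve$
\begin{equation}\label{twosided}
C^{-1}(\ve+|x'|^2)^{\frac{\alpha_1-1}2}\le|\nabla u(x)|\le C(\ve+|x'|^2)^{\frac{\alpha_1-1}2}\quad\text{for all }x\in\Omega^\ve_{r_0}.
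\end{equation}
\end{corollary}

With slightly more regularity we obtain the full list of possible rates.

\begin{corollary}\label{cor_rates}
Assume $\gamma>1-\alpha_1$. Then $\|\nabla u\|_{L^\infty(\widetilde\Omega^\ve)}$ stays bounded as $\ve\to0$ if and only if $\cC_1[\varphi]=\dots=\cC_{n-1}[\varphi]=0$. Otherwise it is comparable to $\ve^{(\alpha_*-1)/2}$, where $\alpha_*=\min\{\alpha_j:\cC_j[\varphi]\ne0\}$. Each of $\alpha_1,\dots,\alpha_{n-1}$ occurs as $\alpha_*$ for some $\varphi$.
\end{corollary}

\begin{remark}
A bound of the form \eqref{twosided} is stated in \cite{Ma} for nontrivial solutions, with no further condition on the data. Some condition is necessary, since the limit in \eqref{limit} vanishes on an infinite dimensional space of data.
\end{remark}

The vertical averaging and the separation of variables used below are taken from \cite{DLY,DLY2}. Earlier, Nazarov \cite{Naz} studied the asymptotics of the Neumann problem at a point of tangency by dimension reduction, and Cardone, Nazarov and Sokolowski \cite{CNS} studied its asymptotics for two nearby boundary components. Our expansion for touching inclusions and our matched approximate solution belong to this line of work, and we claim no novelty for their form. Reading off the coefficients from the touching configuration is also familiar for perfect conductors, see \cite{LLY}. To our knowledge, the new points are Theorem \ref{thm_spec}, the formula \eqref{Phi}, the uniform pointwise bound for the gradient of the remainder, and the independence of the $\cC_j$.

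The paper is arranged as follows. In Section \ref{sec2} we study the degenerate operators, prove Theorem \ref{thm_spec} and derive the properties of $\Phi_j$. Theorem \ref{thm_local} is proved in Section \ref{sec3}. Theorem \ref{thm_global} and its corollaries are proved in Section \ref{sec4}.

\section{Solutions of the degenerate elliptic operators}\label{sec2}

In this section we work in $\bR^d$ and omit the primes. Let $L_\ve=\dv((\ve+Q)\nabla\,\cdot\,)$. In polar coordinates $x=r\xi$,
\begin{equation}\label{polar}
L_0(r^sY)=r^s\big[\dv_{\bS}(a\nabla_{\bS}Y)+s(s+d)aY\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_spec}]
\textbf{Step 1.} The function $\sqrt Q$ is homogeneous of degree one. Hence, on $\bS$,
\[
\frac{\Delta_{\bS}\sqrt a}{\sqrt a}+d-1=\frac{\Delta\sqrt Q}{\sqrt Q}=\frac{\tr M}{a}-\frac{|M\xi|^2}{a^2}=:q(\xi).
\]
The substitution $w=\sqrt a\,Y$ therefore turns \eqref{eig} into
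\begin{equation}\label{schr}
-\Delta_{\bS}w+qw=(\lambda+d-1)w .
\end{equation}
Since $|M\xi|^2\le a_1a(\xi)$ and $d\ge2$, we have $q\ge(\tr M-a_1)/a>0$. The eigenvalues of $-\Delta_{\bS}$ are $0$, then $d-1$ with multiplicity $d$, and then $2d$. By the min-max principle, the $(d+2)$-th eigenvalue of $-\Delta_{\bS}+q$ is greater than $2d$. So \eqref{eig} has at most $d+1$ eigenvalues $\lambda\le d+1=n$, and one of them is $0$.

\textbf{Step 2.} Let $\lambda_j>0$ be the first Dirichlet eigenvalue of \eqref{eig} on the hemisphere $\{\xi_j>0\}$. It is simple and has a positive eigenfunction, which is therefore even in $\xi_i$ for $i\ne j$. Its normalized odd extension $Y_j$ is an eigenfunction on $\bS$, and $Y_1,\dots,Y_d$ are orthogonal by parity. We multiply the identity $L_0x_j=2a_jx_j$ by $Y_j$, integrate over $\bS$, and use \eqref{polar} with $s=1$. This gives
\[
(n-\lambda_j)\int_{\bS}a\xi_jY_j\,d\xi=2a_j\int_{\bS}\xi_jY_j\,d\xi .
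\]
Both integrals are positive, so $\lambda_j<n$. By Step 1 there are no other eigenvalues in $(0,n]$.

\textbf{Step 3.} If $a_j=a_1$, then $\lambda_j=\lambda_1$ by symmetry. Suppose $a_j<a_1$. We use polarization, for which see \cite{BS}. Let $\tau=\xi_1^2$ vary while $\xi_1^2+\xi_j^2$ and the other coordinates are kept fixed. Then
\[
\frac{dq}{d\tau}=-\frac{a_1-a_j}{a^2}\Big(\tr M+a_1+a_j-\frac{2|M\xi|^2}{a}\Big)<0 .
\]
Let $T=\bS\cap\{\xi_1>0,\ \xi_j>0\}$ and $T_+=T\cap\{\xi_1>\xi_j\}$. A tilde will denote composition with the interchange of $\xi_1$ and $\xi_j$. We have just shown that $q<\tilde q$ on $T_+$.

Take $w=\sqrt a\,Y_j$ on $T$. Its Rayleigh quotient for \eqref{schr} on $T$ is $\lambda_j+d-1$. Put $w_*=\max(w,\tilde w)$ on $T_+$ and $w_*=\min(w,\tilde w)$ on $T\setminus T_+$. Then $w_*$ is Lipschitz and vanishes on $\{\xi_1=0\}$. It has the same $L^2$ norm and the same Dirichlet integral on $T$ as $w$. Moreover,
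\[
\int_Tq\,(w^2-w_*^2)\,d\xi=\int_{T_+}(\tilde q-q)(\tilde w^2-w^2)_+\,d\xi>0,
\]
because $\tilde w>w$ near $e_1$. The even extension of $w_*$ in $\xi_j$ is a Dirichlet test function on $\{\xi_1>0\}$ with Rayleigh quotient less than $\lambda_j+d-1$. Hence $\lambda_1<\lambda_j$.
\end{proof}

We complete the constant $Y_0$ and $Y_1,\dots,Y_d$ to an orthonormal basis $\{Y_k\}_{k\ge0}$ of $L^2(\bS,a\,d\xi)$ consisting of eigenfunctions. We define $\alpha_k$ and $h_k=r^{\alpha_k}Y_k$ as before, with the labelling $1<\alpha_{d+1}\le\alpha_{d+2}\le\cdots$. By \eqref{polar}, $L_0h_k=0$. If $\psi\in H^1_{\rm loc}(\overline{B_r}\setminus\{0\})$ and $\int_{B_r}Q|\nabla\psi|^2<\infty$, then
\begin{equation}\label{green}
\int_{B_r}Q\nabla h_k\cdot\nabla\psi\,dx=\alpha_kr^{\alpha_k+d}\int_{\bS}a(\xi)Y_k(\xi)\psi(r\xi)\,d\xi .
\end{equation}
For bounded $\psi$ this is Green's formula, since the contribution of a small sphere tends to zero. The general case follows by truncation.

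The next lemma will give the pointwise lower bound. Its proof is in the spirit of Whittaker's integral equations for Mathieu and Lam\'e functions.

\begin{lemma}\label{lem_mono}
For $1\le j\le d$ and $x\ne0$ we have $\partial_jh_j(x)\ge C^{-1}|x|^{\alpha_j-1}$.
\end{lemma}

\begin{proof}
Let $k(x,\omega)=\phi(x\cdot M^{1/2}\omega)$ for $x,\omega\in\bR^d$. If $\phi$ is smooth, then $L_0$ applied to $k$ in the variable $x$ gives
\[
Q(x)Q(\omega)\phi''+2(x\cdot M^{3/2}\omega)\phi' .
\]
This is symmetric in $x$ and $\omega$, so $L_{0,x}k=L_{0,\omega}k$. By approximation, this identity holds in the sense of distributions for $\phi(s)=|s|^{\alpha_j}\operatorname{sgn}s$, which we now fix.

For $\psi\in C_c^\infty(\bR^d)$ let $k_\psi(\omega)=\int k(x,\omega)\psi(x)\,dx$. This function is homogeneous of degree $\alpha_j$. It is smooth for $\omega\ne0$, as one sees by taking $x\cdot M^{1/2}\omega$ as one of the variables of integration. It satisfies $k_{L_0\psi}=L_0k_\psi$. Set
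\[
H(x)=\int_{\bS}k(x,\omega)Y_j(\omega)\,d\omega .
\]
By \eqref{polar} and \eqref{eig}, $\int HL_0\psi\,dx=\int_{\bS}Y_jL_0k_\psi\,d\omega=0$. So $H$ is a smooth solution of $L_0H=0$ away from the origin. It is homogeneous of degree $\alpha_j$ and odd in $x_j$. Since $\lambda_j$ is a simple Dirichlet eigenvalue on the hemisphere, $H=\mu h_j$ for some $\mu\in\bR$. Finally, for $x\ne0$,
\[
\partial_jH(x)=\alpha_j\sqrt{a_j}\int_{\bS}|x\cdot M^{1/2}\omega|^{\alpha_j-1}\,\omega_jY_j(\omega)\,d\omega>0 .
\]
In particular $H>0$ for $x_j>0$, so $\mu>0$. The lemma follows by homogeneity.
\end{proof}

\begin{proposition}\label{prop_Phi}
Let $1\le j\le d$, $\ve>0$ and $\rho=(\ve+|x|^2)^{1/2}$. Then $\Phi_j^\ve$ is smooth, has the parities of $Y_j$, and solves $L_\ve\Phi_j^\ve=0$ in $\bR^d$. Moreover,
\begin{gather}
|\nabla\Phi_j^\ve|+\rho|\nabla^2\Phi_j^\ve|\le C\rho^{\alpha_j-1},\qquad\partial_j\Phi_j^\ve\ge C^{-1}\rho^{\alpha_j-1}\qquad\text{in }\bR^d,\label{Phi1}\\
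|\nabla^k(\Phi_j^\ve-h_j)|\le C\ve|x|^{\alpha_j-2-k}\qquad\text{for }|x|\ge\sqrt\ve,\quad k=0,1,2,\label{Phi2}
\end{gather}
where $C$ depends only on $n$ and $M$.
\end{proposition}

\begin{proof}
By scaling we take $\ve=1$. We omit the index $j$ on $\alpha$, $h$ and $\Phi$. Write $p=d+\alpha$ and $K=\kappa_j(1+Q)^{-p}$, so that $\Phi=h*K$. Smoothness and the parities are clear.

Let $\widetilde K=(1+Q)K$. Then $\nabla\widetilde K(w)=-2(p-1)K(w)Mw$. Expanding $Q(x)=Q(z)+2z\cdot M(x-z)+Q(x-z)$, we obtain
\[
(1+Q(x))K(x-z)=Q(z)K(x-z)+\frac{z\cdot\nabla_z[\widetilde K(x-z)]}{p-1}+\widetilde K(x-z).
\]
Multiply by $\partial_lh(z)$ and integrate in $z$. By homogeneity, $\dv_z(z\,\partial_lh)=(p-1)\partial_lh$. So the last two terms cancel after an integration by parts. The boundary terms on $|z|=s$ are $O(s^{p-1})$ as $s\to0$ and $O(s^{1-p})$ as $s\to\infty$. All integrals converge, because the integrands are $O(|z|^{1-\alpha-2d})$ at infinity. We arrive at
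\[
(1+Q)\nabla\Phi=(Q\nabla h)*K .
\]
The field $Q\nabla h$ is $C^1$ and divergence free in $\bR^d$. Hence $L_1\Phi=0$.

To prove \eqref{Phi2}, fix $x$ with $r=|x|\ge1$. Let $\chi\in C_c^\infty(B_{1/2})$ be a radial cutoff equal to $1$ on $B_{1/4}$. Put $K_1=\chi(\cdot/r)K$ and $K_2=K-K_1$. Since $d+2\alpha>2$, the kernel $K$ has finite second moments, and $\int K_2\le Cr^{-d-2\alpha}\le Cr^{-2}$. As $K_1$ is even, Taylor's formula gives
\[
|\nabla^k(h*K_1)(x)-\nabla^kh(x)|\le Cr^{\alpha-2-k}.
\]
On the other hand,
\[
|(h*\nabla^kK_2)(x)|\le C\int_{|w|>r/4}|w|^{\alpha-2p-k}\,dw\le Cr^{-d-\alpha-k}\le Cr^{\alpha-2-k}.
\]
This proves \eqref{Phi2}. Together with the smoothness of $\Phi$, it gives the upper bounds in \eqref{Phi1}. Finally, by Lemma \ref{lem_mono},
\[
\partial_j\Phi(x)\ge C^{-1}\int_{B_1}|x-w|^{\alpha-1}\,dw\ge C^{-1}(1+|x|)^{\alpha-1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm_local}}\label{sec3}

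We first prove two estimates in the gap that are uniform in $\ve$. We then expand the solutions for touching inclusions, and finally compare $u$ with such a solution.

For $\ve\ge0$ let
\[
\rho=(\ve+|x'|^2)^{1/2},\qquad\delta_\ve=\ve+f-g,
\]
so that $\delta_\ve$ is comparable to $\rho^2$. We use the coordinates $(x',t)$ given by $x_n=g(x')+t\delta_\ve(x')$, $0<t<1$. Functions $u,v,w,z,\psi$ written in these coordinates are denoted by $U,V,W,Z,\Psi$. We write $\nabla'$ for the gradient in $x'$ at fixed $t$, and $\bar u=\int_0^1U\,dt$. The vector $b=\nabla g+t\nabla(f-g)$ does not depend on $\ve$, and $|b|\le C|x'|$. We have
\[
\nabla'U=\nabla_{x'}u+b\,\partial_nu,\qquad U_t=\delta_\ve\partial_nu,\qquad dx=\delta_\ve\,dx'dt .
\]
So $|\nabla u|$ is comparable to $|\nabla'U|+|U_t|/\delta_\ve$. Double integrals are always taken with respect to $dx'dt$. The form $\int\nabla u\cdot\nabla\psi\,dx$ becomes
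\begin{equation}\label{B}
\cB_\ve(U,\Psi)=\iint(\delta_\ve\nabla'U-bU_t)\cdot\nabla'\Psi+\Big(\frac{1+|b|^2}{\delta_\ve}U_t-b\cdot\nabla'U\Big)\Psi_t .
\end{equation}
We record two consequences. First,
\begin{equation}\label{Bdiff}
(\cB_\ve-\cB_0)(V,\Psi)=\ve\iint\nabla'V\cdot\nabla'\Psi-(1+|b|^2)\frac{V_t}{\delta_0}\frac{\Psi_t}{\delta_\ve}.
\end{equation}
Second, if $P=P(x')$ solves $L_\ve P=0$ and $\Psi$ vanishes on the lateral boundary, then
\begin{equation}\label{BP}
\cB_\ve(P,\Psi)=\iint(E\,\nabla'\Psi-b\,\Psi_t)\cdot\nabla P .
\end{equation}
When $\ve=0$ and $P$ is a combination of the $h_k$, this holds across the origin by \eqref{green}.

The next lemma combines the flipping argument of \cite{BLY} with the treatment of tangential derivatives and of the conormal flux that is used for laminates \cite{LN,Dong}.

\begin{lemma}\label{lem_grad}
There are $\theta\in(0,1/4)$ and $R_1\in(0,R_0/4)$ with the following property. Let $0\le\ve\le R_1^2$, $|x_0'|\le R_1$, $r=\rho(x_0')>0$ and $B=B_{\theta r}(x_0')$. Let $u$ be an $H^1$ solution of \eqref{local} in the part of the gap lying over $B$, and let $P\in C^2(\overline B)$ solve $L_\ve P=0$. Then, on the segment $\{x'=x_0'\}$,
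\[
|\nabla(u-P)|\le\frac Cr\Big(\fint_{B\times(0,1)}|U-P|^2\Big)^{1/2}+Cr^\gamma\sup_B\big(|\nabla P|+r|\nabla^2P|\big).
\]
\end{lemma}

\begin{proof}
Let $\delta_*=\delta_\ve(x_0')$ and $\ell=\delta_*/r\le Cr$. Put $y'=(x'-x_0')/r$, $y_n=\ell t$ and $W=U-P$. By \eqref{B} and \eqref{BP},
\[
\dv_y(A\nabla_yW-F)=0\quad\text{in }B_\theta\times(0,\ell),
\]
and the last component of $A\nabla_yW-F$ vanishes for $y_n=0,\ell$. Here
\[
A=\begin{pmatrix}(\delta_\ve/\delta_*)I&-b\\-b^{T}&(1+|b|^2)\delta_*/\delta_\ve\end{pmatrix},\qquad
F=r\begin{pmatrix}-E\nabla P/\delta_*\\ b\cdot\nabla P\end{pmatrix}.
\]
We have $|A-I|\le C(\theta+R_1)$, $|\nabla_{y'}A|\le C$, and
\[
|F|+|\nabla_{y'}F|\le N:=Cr^{1+\gamma}\sup_B\big(|\nabla P|+r|\nabla^2P|\big).
\]
Reflect repeatedly across the planes $y_n=k\ell$, $k\in\mathbb Z$. We use the odd reflection for $F^n$ and for $A^{in}=A^{ni}$, $i<n$, and the even reflection for $W$ and all other entries. The equation and the above bounds then hold in $B_\theta\times\bR$.

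Fix $p>n$. We use the following classical fact \cite{Mey}. If $|A-I|$ is small in terms of $n$ and $p$, then an $H^1$ solution of $\dv(A\nabla W)=\dv F$ satisfies $\|W\|_{W^{1,p}}\le C(\|W\|_{L^2}+\|F\|_{L^p})$, with the left side taken on a compact subdomain. We choose $\theta$, and then $R_1$, so small that this applies and $\ell\le\theta$. Applying it to $W$, and then to the difference quotients of $W$ in $y'$, we get on $B_{\theta/2}\times(-2\theta,2\theta)$
\[
\|\nabla W\|_{L^p}+\|\nabla\nabla_{y'}W\|_{L^p}\le C\Big(\fint_{B_\theta\times(0,\ell)}W^2\Big)^{1/2}+CN .
\]
The flux $\Theta=\sum_jA^{nj}\partial_jW-F^n$ satisfies the same bound in $W^{1,p}$. For $\nabla_{y'}\Theta$ this is immediate, and the equation gives $\partial_n\Theta=-\sum_{i<n}\partial_i(\sum_jA^{ij}\partial_jW-F^i)$. By Morrey's inequality, $\nabla_{y'}W$ and $\Theta$ satisfy this bound pointwise, and hence so does $\partial_nW$. Since $|\nabla(u-P)|\le Cr^{-1}|\nabla_yW|$, the lemma follows.
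\end{proof}

The next lemma says that the gap behaves like a domain of dimension $d+2$.

\begin{lemma}\label{lem_sup}
Let $0<\sqrt\ve\le r\le R_0$ and $p_0=2(d+2)/d$.

{\rm(i)} If $\psi\in H^1(\Omega^\ve_r)$ vanishes on $\{|x'|=r\}$, then
\[
\|\Psi\|_{L^2(B_r\times(0,1))}+\|\psi\|_{L^{p_0}(\Omega_r^\ve)}\le C\|\nabla\psi\|_{L^2(\Omega_r^\ve)}.
\]

{\rm(ii)} Let $p>d+2$. Suppose that $w\in H^1(\Omega_r^\ve)$ satisfies $|\int\nabla w\cdot\nabla\psi\,dx|\le\int G|\nabla\psi|\,dx$ for all $\psi$ as in {\rm(i)}. Then
\[
\|w\|_{L^\infty(\Omega_r^\ve)}\le\sup_{|x'|=r}|w|+C_p\|G\|_{L^p(\Omega_r^\ve)}.
\]
The constants do not depend on $\ve$.
\end{lemma}

\begin{proof}
(i) The identity $d\iint\Psi^2=-2\iint\Psi\,x'\cdot\nabla'\Psi$ gives
\[
\iint\Psi^2\le C\iint|x'|^2|\nabla'\Psi|^2\le C\int|\nabla\psi|^2dx .
\]
Split $B_r$ into a ball of radius comparable to $\sqrt\ve$ and dyadic annuli. On a piece with outer radius $s$, the width $\delta_\ve$ is comparable to $s^2$. Since $p_0<2n/(n-2)$, we may apply the Sobolev inequality to $\Psi(sy',t)$ on a fixed cylinder. As $2(d+2)/p_0=d$, the result is, over that piece,
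\[
\Big(\int|\psi|^{p_0}dx\Big)^{2/p_0}\le C\iint\big(s^2|\nabla'\Psi|^2+\Psi_t^2+\Psi^2\big)\le C\int|\nabla\psi|^2dx+C\iint\Psi^2 .
\]
Summing over the pieces and using $2/p_0<1$ proves (i).

(ii) For $k\ge k_0:=\sup_{|x'|=r}|w|$ take $\psi=(w-k)_+$, and let $\mu(k)=|\{w>k\}|$. By (i) and H\"older's inequality,
\[
(l-k)\mu(l)^{1/p_0}\le C\|G\|_{L^p}\,\mu(k)^{1/2-1/p}\qquad\text{for }l>k\ge k_0 .
\]
Since $1/2-1/p>1/p_0$, Stampacchia's iteration \cite{St} gives $w\le k_0+C_p\|G\|_{L^p}$. The same argument applies to $-w$.
\end{proof}

We turn to touching inclusions. Let $\cH(\Omega^0_r)$ be the space of functions $\psi\in H^1_{\rm loc}(\Omega_r^0)$ with $\nabla\psi\in L^2(\Omega^0_r)$. By a \emph{solution in $\Omega_r^0$} we mean a bounded $v\in\cH(\Omega_r^0)$ such that $\int\nabla v\cdot\nabla\psi=0$ for all $\psi\in\cH(\Omega_r^0)$ vanishing on $\{|x'|=r\}$. These test functions form a Hilbert space with norm $\|\nabla\psi\|_{L^2}$, by the Poincar\'e inequality on the Lipschitz domains $\Omega^0_r\setminus\overline{\Omega^0_s}$. Hence Dirichlet's principle gives a solution for any Lipschitz data on $\{|x'|=r\}$, and truncation gives the maximum principle. Solutions are $C^1$ up to $\Gamma_\pm$ away from the origin.

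By Theorem \ref{thm_spec} and \eqref{beta}, we can fix $\sigma$ such that
\begin{equation}\label{sigma}
\max\Big\{\beta,\ \max_{j\in J}\alpha_j\Big\}<\sigma<\min\{\alpha_1+\gamma,\ \alpha_{d+1}\}.
\end{equation}
Then $\sigma<2$, $\sigma$ differs from every $\alpha_k$, and $J=\{k\ge1:\alpha_k<\sigma\}$.

\begin{proposition}\label{prop_touch}
Let $0<R\le R_1$, and let $v$ be a solution in $\Omega^0_{2R}$ with $|v|\le1$. There are numbers $c_j(v)$, $j\in J$, such that
\begin{gather}
\Big|\nabla v-\sum_{j\in J}c_j(v)\nabla h_j\Big|\le CR^{-\sigma}|x'|^{\sigma-1}\quad\text{in }\Omega_R^0,\label{touch1}\\
\Big|R^{\alpha_j}c_j(v)-\int_{\bS}aY_j\,\bar v(R\xi)\,d\xi\Big|\le CR^\gamma,\label{touch2}
\end{gather}
where $C$ does not depend on $R$.
\end{proposition}

The fields $\nabla h_j$, $j\in J$, are linearly independent and homogeneous of degrees less than $\sigma-1$. So \eqref{touch1} determines the numbers $c_j(v)$. They are linear in $v$, vanish on constants, and do not depend on $R$ or on the choice of $\sigma$.

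\begin{proof}
Consider the estimate
\begin{equation}\label{hyp}
|\nabla v|\le CR^{-s}|x'|^{s-1}\quad\text{in }\Omega_R^0 .
\end{equation}
We prove the following claim.

\emph{Suppose \eqref{hyp} holds for some $s\in[0,\alpha_1]$, and let $\tau\in(0,s+\gamma]$ differ from every $\alpha_k$. Then \eqref{touch1} and \eqref{touch2} hold with $\sigma$ replaced by $\tau$ and $J$ replaced by $J_\tau=\{k\ge1:\alpha_k<\tau\}$.}

The claim implies the proposition. Indeed, Lemma \ref{lem_grad} with $P=0$ gives \eqref{hyp} for $s=0$. Finitely many applications of the claim with $\tau<\alpha_1$ give \eqref{hyp} for some $s>\alpha_1-\gamma$. One application with $\tau>\alpha_1$ then gives \eqref{hyp} for $s=\alpha_1$. Finally we take $\tau=\sigma$.

To prove the claim, we use test functions independent of $t$ in \eqref{B}. For $r\le R$ and $\psi$ as in \eqref{green}, vanishing on $\partial B_r$, this gives
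\begin{equation}\label{avg}
\int_{B_r}Q\nabla\bar v\cdot\nabla\psi=\int_{B_r}F\cdot\nabla\psi,\qquad F=\int_0^1bV_t\,dt-E\nabla\bar v .
\end{equation}
By \eqref{hyp}, $|F|\le C|x'|\,\omega(|x'|)$, where $\omega(r)=R^\gamma(r/R)^\tau$. Set
\[
\|\psi\|_r^2=r^{-d}\int_{B_r}Q|\nabla\psi|^2,\qquad m_k(r)=r^{-\alpha_k}\int_{\bS}aY_k\,\bar v(r\xi)\,d\xi,
\]
and $H_r=\sum_{k\ge0}m_k(r)h_k$. By \eqref{green}, the $h_k$ are orthogonal for each $\|\cdot\|_r$, and $\|h_k\|_r=\sqrt{\alpha_k}\,r^{\alpha_k}$. Also by \eqref{green}, $H_r$ is, modulo constants, the orthogonal projection of $\bar v$ onto their closed span. It has the same trace on $\partial B_r$ as $\bar v$. Taking $\psi=\bar v-H_r$ in \eqref{avg}, we find
\[
\|\bar v-H_r\|_r\le C\omega(r),\qquad\text{and hence}\qquad\|H_r-H_{r/2}\|_{r/2}\le C\omega(r).
\]

Let $r$ run through the radii $2^{-i}R$, $i\ge0$. For $k\in J_\tau$, orthogonality gives $|m_k(r)-m_k(r/2)|\le Cr^{-\alpha_k}\omega(r)$. Since $\alpha_k<\tau$, the numbers $m_k(r)$ converge to a limit $c_k$, and
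\[
r^{\alpha_k}|m_k(r)-c_k|\le C\omega(r).
\]
For $r=R$ this is \eqref{touch2}, and it shows that $|c_k|\le CR^{-\alpha_k}$.

Let $T_r=\sum_{\alpha_k>\tau}m_k(r)h_k$, and let $\tau'$ be the least exponent $\alpha_k$ greater than $\tau$. Again by orthogonality,
\[
\|T_{r/2}\|_{r/2}\le2^{-\tau'}\|T_r\|_r+C\omega(r),\qquad\|T_R\|_R\le\|\bar v\|_R\le C .
\]
Iteration gives $\|T_r\|_r\le C(r/R)^\tau$. With $P=\sum_{k\in J_\tau}c_kh_k$ we conclude that
\[
\|\bar v-P\|_r\le C(r/R)^\tau,
\]
first for the dyadic radii and then for all $r\le R$.

Now let $r=|x_0'|\le R/2$ and $B=B_{\theta r}(x_0')$. By the Poincar\'e inequality, there is a constant $c$ such that
\[
\Big(\fint_B|\bar v-P-c|^2\Big)^{1/2}\le C\|\bar v-P\|_{2r}\le C(r/R)^\tau .
\]
Over $B$ we also have $|V-\bar v|\le Cr(r/R)^s\le C(r/R)^\tau$, and
\[
r^{\gamma}\big(|\nabla P|+r|\nabla^2P|\big)\le Cr^{\gamma-1}(r/R)^{\alpha_1}\le Cr^{-1}(r/R)^\tau .
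\]
Lemma \ref{lem_grad}, applied with $P+c$, gives $|\nabla(v-P)|\le CR^{-\tau}|x'|^{\tau-1}$ for $|x'|\le R/2$. For $R/2<|x'|<R$ this follows from \eqref{hyp} and the bound for $c_k$. The claim is proved.
\end{proof}

In the rest of this section we fix $R=R_1$.

\begin{corollary}\label{cor_touch}
Let $v$ be a solution in $\Omega^0_{2R}$ with $|v|\le1$, and let $P_0=\sum_{j\in J}c_j(v)h_j$. Then $v=c_0+P_0+z$ for a constant $c_0$, and in $\Omega_R^0$
\begin{equation}\label{z}
|z|+|x'||\nabla z|\le C|x'|^\sigma,\qquad|\nabla v|\le C|x'|^{\alpha_1-1},\qquad|\partial_nz|=|\partial_nv|\le C .
\end{equation}
Moreover $V\in H^1(B_{2R}\times(0,1))$, and $\cB_0(V,\Psi)=0$ for every $\Psi\in H^1(B_{2R}\times(0,1))$ that vanishes on $\{|x'|=2R\}$.
\end{corollary}

\begin{proof}
The bounds for $\nabla z$ and $\nabla v$ follow from Proposition \ref{prop_touch}. The shells $\Omega_r^0\setminus\overline{\Omega^0_{r/2}}$ are connected, and the oscillation of $v-P_0$ on such a shell is at most $Cr^\sigma$. This gives the constant $c_0$ and the bound for $z$.

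For $\partial_nv$ we adapt the maximum principle argument of \cite{LZ}. This function is harmonic, and it is bounded on $\{|x'|=R\}$. On $\Gamma_\pm$ the boundary condition gives $|\partial_nv|\le C|x'||\nabla v|\le C$. Also $\partial_nv=o(|x|^{2-n})$ at the origin. Hence $\pm\partial_nv\le C+s|x|^{2-n}$ for every $s>0$, and we let $s\to0$.

Since $|x'|^{2\alpha_1-2}$ is locally integrable in $\bR^d$, we have $\iint|\nabla v|^2<\infty$. The axis $\{x'=0\}$ has codimension at least two, so $V\in H^1(B_{2R}\times(0,1))$. By \eqref{B}, $\cB_0(V,\cdot)$ is continuous on $H^1(B_{2R}\times(0,1))$. It therefore suffices to consider Lipschitz $\Psi$. After multiplication by a cutoff that vanishes on $B_s$ and equals $1$ outside $B_{2s}$, such a $\Psi$ is an admissible test function. The error tends to zero with $s$, because $|\delta_0\nabla'V-bV_t|\le C|x'|$ near the axis.
\end{proof}

\begin{proposition}\label{prop_comp}
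Let $\ve>0$ be small. Let $u$ solve \eqref{local} in $\Omega^\ve_{2R}$, and let $v$ be a solution in $\Omega^0_{2R}$. Suppose that $|u|\le1$, $|v|\le1$ and
\begin{equation}\label{close}
\|U-V\|_{L^2((B_{2R}\setminus B_{R/2})\times(0,1))}\le C\sqrt\ve .
\end{equation}
Then $P_\ve=\sum_{j\in J}c_j(v)\Phi_j^\ve$ satisfies $|\nabla(u-P_\ve)|\le C\rho^{\beta-1}$ in $\Omega^\ve_{R/2}$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} In the region $3R/4<|x'|<3R/2$, the form $\cB_\ve$ is uniformly elliptic and $|\nabla v|\le C$. There $\cB_\ve(U-V,\cdot)=-(\cB_\ve-\cB_0)(V,\cdot)$. By \eqref{Bdiff}, $U-V$ solves a conormal problem whose data, in divergence form, are bounded by $C\ve$. The local boundedness estimate and \eqref{close} give
\begin{equation}\label{lateral}
|U-V|\le C\sqrt\ve\quad\text{on }\{|x'|=R\}.
\end{equation}

\textbf{Step 2.} Let $\eta(x')$ be a cutoff that vanishes on $B_{\sqrt\ve}$ and equals $1$ outside $B_{2\sqrt\ve}$, with $|\nabla\eta|\le C\ve^{-1/2}$. In the notation of Corollary \ref{cor_touch}, define $w\in H^1(\Omega_R^\ve)$ by
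\[
W=c_0+P_\ve+\eta Z-U .
\]
Let $\psi\in H^1(\Omega_R^\ve)$ vanish on $\{|x'|=R\}$. Since $\cB_\ve(U,\Psi)=\cB_0(V,\Psi)=0$, formula \eqref{BP} gives
\begin{equation}\label{resid}
\cB_\ve(W,\Psi)=\iint(E\nabla'\Psi-b\Psi_t)\cdot\nabla(P_\ve-P_0)+\cB_\ve(\eta Z,\Psi)-\cB_0(Z,\Psi).
\end{equation}
We claim that the total integrand on the right is bounded by $C\ve\rho^{\sigma-1}|\nabla\psi|$. Recall that $|\nabla'\Psi|\le C|\nabla\psi|$, $|\Psi_t|\le C\rho^2|\nabla\psi|$ and $\sigma<\alpha_1+\gamma\le\alpha_1+1$.

Suppose first that $|x'|\ge2\sqrt\ve$. By \eqref{Phi2}, the first integrand is bounded by $C\rho^{2+\gamma}\,\ve\rho^{\alpha_1-3}|\nabla\psi|$. Here $\eta=1$, so the other two combine as in \eqref{Bdiff}. By \eqref{z} they contribute at most $C\ve\rho^{\sigma-1}|\nabla\psi|$.

Suppose next that $|x'|<2\sqrt\ve$. We must now bound the integrands by $C\ve^{(\sigma+1)/2}|\nabla\psi|$. By \eqref{Phi1}, the first is at most
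\[
C\big(|x'|^{2+\gamma}+\ve|x'|\big)|x'|^{\alpha_1-1}|\nabla\psi|\le C\ve^{(\sigma+1)/2}|\nabla\psi| .
\]
For the second it is enough to note that $|\nabla'(\eta Z)|+|\eta Z_t|/\delta_\ve\le C\ve^{(\sigma-1)/2}$. For the third, \eqref{z} gives $|\delta_0\nabla'Z-bZ_t|\le C|x'|^{\sigma+1}$ and
\[
\Big|\frac{1+|b|^2}{\delta_0}Z_t-b\cdot\nabla'Z\Big|\le C\min\{1,|x'|^{\sigma-1}\}\le C\ve^{(\sigma-1)/2},
\]
while $|\Psi_t|\le C\ve|\nabla\psi|$. This proves the claim.

\textbf{Step 3.} Since $dx=\delta_\ve\,dx'dt$, Lemma \ref{lem_sup}(ii) applies to $w$ with $G=C\ve\rho^{\sigma-3}$. For $p>d+2$ we have $(3-\sigma)p>d+2$, and so
\[
\|G\|_{L^p(\Omega_R^\ve)}\le C\ve^{\frac12\left(\sigma-1+\frac{d+2}{p}\right)} .
\]
As $\sigma>\beta$, we can fix $p$ so close to $d+2$ that the right side is at most $C\ve^{\beta/2}$. On $\{|x'|=R\}$ we have $W=(V-U)+(P_\ve-P_0)$. By \eqref{lateral}, \eqref{Phi2} and $\beta\le1$, this is also $O(\ve^{\beta/2})$. Therefore $|w|\le C\ve^{\beta/2}$, and
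\[
|u-c_0-P_\ve|\le C\ve^{\beta/2}+C|x'|^\sigma\le C\rho^\beta\quad\text{in }\Omega_R^\ve .
\]
Lemma \ref{lem_grad} with $P=c_0+P_\ve$, together with \eqref{Phi1}, now gives
\[
|\nabla(u-P_\ve)|\le C\rho^{\beta-1}+C\rho^{\gamma+\alpha_1-1}\le C\rho^{\beta-1}\quad\text{in }\Omega^\ve_{R/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
We may assume $|u|\le1$. By standard elliptic estimates, $|\nabla u|\le C$ for $R/2\le|x'|\le R_0$. Let $v$ be the solution in $\Omega^0_{2R}$ with $V=U$ on $\{|x'|=2R\}$. Then $|v|\le1$, and $\|\nabla v\|_{L^2}\le C$ by Dirichlet's principle. With \eqref{z}, this gives $\iint|\nabla v|^2\le C$.

Define $w\in H^1(\Omega^\ve_{2R})$ by $W=U-V$. By \eqref{Bdiff} and $\ve\le\delta_\ve$,
\begin{equation}\label{energy}
|(\cB_\ve-\cB_0)(V,W)|\le C\ve\iint|\nabla v||\nabla w|\le C\sqrt\ve\,\|\nabla w\|_{L^2(\Omega_{2R}^\ve)} .
\end{equation}
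Since $\cB_\ve(U,W)=\cB_0(V,W)=0$, the left side equals $\|\nabla w\|_{L^2}^2$. Hence $\|\nabla w\|_{L^2}\le C\sqrt\ve$, and Lemma \ref{lem_sup}(i) gives \eqref{close}. Proposition \ref{prop_comp} yields \eqref{main_local} in $\Omega^\ve_{R/2}$ with $c_j=c_j(v)$, and $|c_j|\le C$ by \eqref{touch2}. In the rest of $\Omega^\ve_{R_0}$, both $\nabla u$ and $\nabla\Phi_j^\ve$ are bounded.
\end{proof}

\section{Proof of Theorem \ref{thm_global}}\label{sec4}

We define $\cH(\widetilde\Omega^0)$ as before, and let $\cH_0$ be the Hilbert space of its elements that vanish on $\partial D$. For small $r$, the Lipschitz domain $\widetilde\Omega^0\setminus\overline{\Omega^0_r}$ is connected, because $\widetilde\Omega^0$ and the shell $\Omega^0_{2r}\setminus\overline{\Omega^0_r}$ are connected. Let $v_\varphi\in\cH(\widetilde\Omega^0)$ minimize the Dirichlet integral subject to $v_\varphi=\varphi$ on $\partial D$. Then $|v_\varphi|\le\|\varphi\|_{L^\infty}$, and $v_\varphi$ is a solution in $\Omega^0_{2R_1}$. We define
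\[
\cC_j[\varphi]=c_j(v_\varphi),\qquad j\in J .
\]
These functionals are linear, and $|\cC_j[\varphi]|\le C\|\varphi\|_{L^\infty}$ by \eqref{touch2}.

\begin{proof}[Proof of Theorem \ref{thm_global}]
\textbf{Step 1.} We prove (i). Assume $\|\varphi\|_{C^2}\le1$, and write $v=v_\varphi$ and $R=R_1$. By Proposition \ref{prop_comp} and standard estimates away from the origin, it suffices to verify \eqref{close}.

Choose a locally Lipschitz function $\zeta$ on $\bR^n\setminus\{0\}$ such that
\[
\zeta=1\ \text{ in }D_1^0,\qquad\zeta=0\ \text{ in }D_2\cup(\bR^n\setminus D),\qquad\zeta=\frac{x_n-g}{f-g}\ \text{ in }\Omega^0_{2R},
\]
and $|\nabla\zeta|\le C$ outside $\Omega_R^0$. For small $\ve$, the map $S(x)=x+\ve\zeta(x)e_n$ is strictly increasing on every vertical line. It maps $\widetilde\Omega^0$ bijectively onto $\widetilde\Omega^\ve$ minus the segment from $0$ to $\ve e_n$. It preserves the coordinates $(x',t)$ in $\Omega^0_{2R}$, and $|\nabla S-I|\le C\ve$ outside $\Omega^0_R$.

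By Corollary \ref{cor_touch}, the function $w=u-v\circ S^{-1}$ belongs to $H^1(\widetilde\Omega^\ve)$. It vanishes on $\partial D$. Splitting $w\circ S$ by a cutoff, and using the last assertion of that corollary near the origin, we get $\int_{\widetilde\Omega^0}\nabla v\cdot\nabla(w\circ S)=0$. Therefore
\[
\int_{\widetilde\Omega^\ve}|\nabla w|^2=\int_{\widetilde\Omega^0}\nabla v\cdot\nabla(w\circ S)-\int_{\widetilde\Omega^\ve}\nabla(v\circ S^{-1})\cdot\nabla w .
\]
The part of the gap over $B_{2R}$ contributes $-(\cB_\ve-\cB_0)(V,W)$ to the right side, and this is estimated as in \eqref{energy}. By a change of variables, the rest contributes at most $C\ve\|\nabla v\|_{L^2}\|\nabla w\|_{L^2}$. Thus $\|\nabla w\|_{L^2}\le C\sqrt\ve$. The Poincar\'e inequality for $w\circ S$ on the fixed domain $\widetilde\Omega^0\setminus\overline{\Omega^0_{R/2}}$ gives \eqref{close}.

\textbf{Step 2.} To prove (ii), suppose that $\Lambda=\sum_{j\in J}\mu_jc_j$ vanishes on every $v_\varphi$. We first show that $\Lambda(z)=0$ for every solution $z$ in $\Omega^0_{2r}$, for any $r\le R_1$. This is a Runge type duality argument, as in \cite{Lax}.

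Let $z$ be a solution in $\Omega_r^0$. By \eqref{touch2} with $R=r/4$, $|\Lambda(z)|$ is controlled by the oscillation of $z$ in $\Omega^0_{r/2}$. By the maximum principle and local estimates near $\{|x'|=r/2\}$, this oscillation is at most $C_r\|\nabla z\|_{L^2(\Omega^0_r)}$. The Hahn--Banach and Riesz theorems give $G\in L^2(\Omega_r^0;\bR^n)$ such that
\[
\Lambda(z)=\int_{\Omega_r^0}G\cdot\nabla z\quad\text{for all solutions $z$ in }\Omega_r^0 .
\]
Let $\psi\in\cH_0$ satisfy $\int\nabla\psi\cdot\nabla\chi=\int_{\Omega^0_r}G\cdot\nabla\chi$ for all $\chi\in\cH_0$. Then $\psi$ is harmonic outside $\overline{\Omega^0_r}$, and it is $C^1$ up to $\partial D$. Let $\tilde\varphi$ be an extension of $\varphi$ supported near $\partial D$. With $\nu$ the outer normal,
\[
0=\int\nabla\psi\cdot\nabla v_\varphi=\int\nabla\psi\cdot\nabla(v_\varphi-\tilde\varphi)+\int\nabla\psi\cdot\nabla\tilde\varphi=\Lambda(v_\varphi)+\int_{\partial D}\varphi\,\partial_\nu\psi .
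\]
Since $\Lambda(v_\varphi)=0$ for all $\varphi$, we get $\psi=\partial_\nu\psi=0$ on $\partial D$. By unique continuation, $\psi=0$ in the connected set $\widetilde\Omega^0\setminus\overline{\Omega_r^0}$.

Now let $z$ be a solution in $\Omega^0_{2r}$, and take $\eta\in C_c^\infty(B_{2r})$ equal to $1$ on $B_r$. The function $\eta z$, extended by zero, belongs to $\cH_0$, and $\psi$ is a test function for $z$. Hence
\[
\Lambda(z)=\int_{\Omega_r^0}G\cdot\nabla(\eta z)=\int\nabla\psi\cdot\nabla(\eta z)=\int_{\Omega^0_{2r}}\nabla\psi\cdot\nabla z=0 .
\]

\textbf{Step 3.} For $k\in J$ and small $r$, let $z_k$ be the solution in $\Omega^0_{2r}$ that equals $r^{-\alpha_k}h_k$ on $\{|x'|=2r\}$. Then $|z_k|\le C$, where in this step $C$ does not depend on $r$. Put $w=z_k-r^{-\alpha_k}h_k$. By \eqref{BP},
\[
\int_{\Omega^0_{2r}}|\nabla w|^2dx=-r^{-\alpha_k}\cB_0(h_k,W)\le Cr^{-\alpha_k}\int_{\Omega^0_{2r}}|x'|^{\gamma+\alpha_k-1}|\nabla w|\,dx .
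\]
So $\int|\nabla w|^2dx\le Cr^{d+2\gamma}$. Since $\bar w=0$ on $\partial B_{2r}$, integration along rays gives
\[
\int_{\bS}|\bar w(r\xi)|^2d\xi\le Cr^{-d}\int_{\Omega^0_{2r}}|\nabla w|^2dx\le Cr^{2\gamma}.
\]
By \eqref{touch2} with $R=r$, the matrix $(r^{\alpha_j}c_j(z_k))_{j,k\in J}$ equals $I+O(r^\gamma)$. It is invertible for small $r$. By Step 2, $\sum_j\mu_jc_j(z_k)=0$ for every $k\in J$. Hence all $\mu_j$ vanish, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sharp}]
By Theorem \ref{thm_spec}, the eigenspace of $\lambda_1$ is spanned by $Y_1,\dots,Y_m$. By parity and symmetry, the linear map $Y\mapsto\int_{\bS}Y(\xi)(\xi_1,\dots,\xi_m)\,d\xi$ sends $Y_j$ to $\mu e_j$ for $j\le m$, with one and the same $\mu>0$. So it is injective on this eigenspace.

Let $O$ be an orthogonal transformation of the first $m$ variables. It preserves $Q$, so $Y_1\circ O$ lies in the eigenspace, and its image under the above map is $\mu O^Te_1$. Thus $Y_1\circ O=\sum_{j\le m}(O^Te_1)_jY_j$, and by \eqref{Phi} the same relation holds for the $\Phi_j$. For a suitable $O$ we therefore have
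\[
\sum_{j=1}^m\cC_j[\varphi]\Phi_j^\ve=N\,\Phi_1^\ve\circ O,\qquad N=\Big(\sum_{j=1}^m\cC_j[\varphi]^2\Big)^{1/2}.
\]
Since $\beta>\alpha_1$ and $\alpha_j>\alpha_1$ for $j>m$, estimates \eqref{main_global} and \eqref{Phi1} give, for some $\beta'\in(\alpha_1,1]$,
\[
|\nabla u-N\nabla(\Phi_1^\ve\circ O)|\le C\|\varphi\|_{C^2}\,\rho^{\beta'-1}\quad\text{in }\Omega^\ve_{R_0}.
\]
Outside $\Omega^\ve_{R_0}$, the gradient of $u$ is bounded uniformly in $\ve$. Now \eqref{limit} follows from the scaling in \eqref{Phi}. If $N>0$, then \eqref{twosided} follows from \eqref{Phi1} wherever $\rho$ is small enough. The subspace $\{N=0\}$ has codimension $m$ by Theorem \ref{thm_global}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_rates}]
Take $\beta=1$ in \eqref{main_global}. The upper bounds follow from \eqref{Phi1}. By parity, $\nabla\Phi_j(0')=\partial_j\Phi_j(0')e_j$, and $\partial_j\Phi_j(0')>0$ by \eqref{Phi1}. So on the shortest segment between the inclusions,
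\[
\partial_ju(0',x_n)=\cC_j[\varphi]\,\partial_j\Phi_j(0')\,\ve^{\frac{\alpha_j-1}2}+O(1),\qquad1\le j\le n-1 .
\]
This gives the lower bounds. By Theorem \ref{thm_global}(ii), the vector $(\cC_j[\varphi])_j$ takes every value in $\bR^{n-1}$, so every $\alpha_j$ occurs.
\end{proof}

\end{document}
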